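\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\prox}{\mathtt{prox}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}

\title{tALM: A Truncated Augmented Lagrangian Method\\ without Error Criteria for Convex Optimization}
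\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inexact augmented Lagrangian methods (ALMs) usually solve each subproblem until an absolute or relative error criterion holds. We show that convex problems need no such criterion. The vanilla ALM converges to a primal-dual solution when each subproblem receives \emph{any fixed number} of warm-started gradient or FISTA steps, and it converges linearly under a standard error bound. The multiplier may also be updated at \emph{any} point whose augmented Lagrangian value is no larger than the one these steps reach. This gives a globally convergent ALM with a single semismooth Newton step per multiplier update. With a two-phase momentum schedule, the truncated method satisfies the descent inequality of the \emph{exact} proximal ALM up to a constant factor. Without knowing any problem constant, it then finds an $\varepsilon$-KKT point in $O(\varepsilon^{-1})$ gradient steps, and in $O(\kappa\log\varepsilon^{-1})$ steps under an error bound with modulus $\kappa$. These bounds allow nonlinear conic constraints, unbounded domains and locally Lipschitz gradients. The same argument proves that the split Bregman method converges with any fixed number of inner sweeps.
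\end{abstract}

\section{Introduction}\label{sec:intro}

We consider the convex optimization problem
\begin{equation}\label{eq:main}
\min_{y\in\R^M}\quad g(y)+h(y)+f^*(F(y)),
\end{equation}
where $g$ and $F:\R^M\to\R^N$ are smooth, and $h$ and $f$ are proper closed convex functions with tractable proximal mappings. If $f$ is the indicator function of the dual of a closed convex cone $\mathcal K$, the last term expresses the constraint $F(y)\in-\mathcal K$. If $g(y)=-b^\top y$, $h=0$ and $F(y)=A^\top y$, then \eqref{eq:main} is the dual of
\begin{equation}\label{eq:lin}
\min_{x\in\R^N}\quad f(x)\quad\text{s.t.}\quad Ax=b.
\end{equation}

The Lagrangian and the augmented Lagrangian of \eqref{eq:main} are
\[
\ell(y,x):=g(y)+h(y)+\langle x,F(y)\rangle-f(x),\qquad
\cL_\sigma(y,x):=\max_s\Big\{\ell(y,s)-\frac1{2\sigma}\|s-x\|^2\Big\}.
\]
The augmented Lagrangian method (ALM) \cite{hestenes,powell,rockafellar} performs
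\begin{equation}\label{eq:alm}
y^{k+1}\approx\arg\min_y\cL_{\sigma_k}(y,x^k),\qquad
x^{k+1}=\prox_{\sigma_kf}\big(x^k+\sigma_kF(y^{k+1})\big).
\end{equation}
The proximal ALM (pALM) adds $\frac{\tau_k}{2\sigma_k}\|y-y^k\|^2$ to the subproblem.

Every implementation has to give a meaning to ``$\approx$''. Rockafellar's \emph{absolute-type} criteria \cite{rockafellar,lst} bound the errors by summable sequences, which must be tuned. The \emph{relative-type} criteria that originate with Solodov and Svaiter \cite{ss} have a single parameter, but for the pALM they lead to a correction step \cite{ylct}. Eckstein and Silva \cite{es} found a relative criterion without corrections for the ALM, and Zhu, Liang, Yang and Toh \cite{ripalm} found one for the pALM. Their method, ripALM, stops the inner solver once the subproblem gradient $\Delta^{k+1}$ satisfies
\begin{equation}\label{eq:rip}
2|\langle w^k-y^{k+1},\sigma_k\Delta^{k+1}\rangle|+\|\sigma_k\Delta^{k+1}\|^2
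\le\rho\big(\|x^{k+1}-x^k\|^2+\tau_k\|y^{k+1}-y^k\|^2\big),
\end{equation}
where $w^{k+1}=w^k-\sigma_k\Delta^{k+1}$.

All these criteria demand some accuracy in every subproblem, and they do not limit the inner work needed to reach it. In practice one often just stops the inner solver after a few iterations. The two extreme cases are well understood: one gradient step gives the linearized ALM \cite{st,xu}, and exact minimization gives the classical method. Much less is known between them. This leads to the following question.
\begin{center}
\fbox{\parbox{0.92\textwidth}{\itshape Does the vanilla ALM \eqref{eq:alm} need an error criterion at all? Can the inner work be fixed in advance, even at one Newton step, while convergence and fast rates are retained?}}
\end{center}

We show that no error criterion is needed, by analyzing a \underline{t}runcated \underline{ALM} (tALM). The reason is that truncation itself acts as a proximal term, whose weight is determined by the number and the size of the inner steps. Our contributions are the following.
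\begin{itemize}
\item We prove that the unmodified ALM with any fixed number of gradient or FISTA steps per subproblem converges to a saddle point. The whole primal-dual sequence converges without an error bound, and the convergence is linear with one (Theorems~\ref{thm:conv} and~\ref{thm:rate}, Corollary~\ref{cor:fixed}).

\item We show that any other inner solver can be used, subject to one comparison of function values. In particular, one semismooth Newton step and one gradient step per multiplier update give global convergence. At a nondegenerate solution they give the local rate of the exact ALM (Theorem~\ref{thm:newton}).

\item We obtain the optimal $O(\varepsilon^{-1})$ bound on the total number of gradient steps for a verifiable $\varepsilon$-KKT point of \eqref{eq:main}. The same algorithm adapts to an unknown error bound (Theorem~\ref{thm:complexity}). The ALM bounds known to us either contain an extra logarithm \cite{lumei,luzhou} or require linear constraints and a compact domain \cite{sgw}.

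\item We prove that the split Bregman method \cite{go} converges with any fixed number of inner sweeps (Theorem~\ref{thm:sb}). To our knowledge, this was known for general convex problems only for a single sweep.
\end{itemize}

Section~\ref{sec:alg} presents tALM and compares it with earlier methods. Section~\ref{sec:conv} states the convergence results, Section~\ref{sec:app} gives three applications, and Section~\ref{sec:concl} concludes. The proofs are in the appendices.

\medskip
\textbf{Notation.} We write $f^*$, $\partial f$ and $\dom f$ for the conjugate, the subdifferential and the domain of $f$, and $\prox_{\sigma f}(x):=\arg\min_s\{f(s)+\frac1{2\sigma}\|s-x\|^2\}$. The Jacobian of $F$ is $F'$. For $H\succ0$, we set $\|z\|_H^2:=\langle z,Hz\rangle$, and $\dist_H$ is the corresponding distance.

\section{A truncated ALM}\label{sec:alg}

The following assumption is in force whenever we discuss \eqref{eq:main} or \eqref{eq:lin}.

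\begin{assumption}\label{as:basic}
The functions $f$ and $h$ are proper, closed and convex. The maps $g$ and $F$ have locally Lipschitz derivatives on $\R^M$. The functions $g$ and $\langle s,F(\cdot)\rangle$, $s\in\dom f$, are convex. The Lagrangian $\ell$ has a saddle point on $\dom h\times\dom f$.
\end{assumption}

The saddle points are the zeros of the KKT mapping
\[
\partial\ell(y,x):=\big(\nabla g(y)+F'(y)^\top x+\partial h(y)\big)\times\big(\partial f(x)-F(y)\big),
\]
which is monotone and has a closed graph. They form a closed convex set $\cZ^*=\cY^*\times\cX^*$, on which $\ell$ equals the optimal value $\ell^*$ of \eqref{eq:main}.

Fix $x$ and $\sigma>0$, and write $\phi:=\cL_\sigma(\cdot,x)=\psi+h$. The function $\psi$ is convex and differentiable on $\R^M$, with
\[
\nabla\psi(y)=\nabla g(y)+F'(y)^\top X(y),\qquad X(y):=\prox_{\sigma f}\big(x+\sigma F(y)\big).
\]
A \emph{schedule} of length $n$ is a list of momentum coefficients $\beta_1,\dots,\beta_{n-1}\in[0,1)$, with the convention $\beta_0=\beta_n=0$. Given a step size $\alpha>0$ and a starting point $u_0=v_0=w$, the inner solver performs
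\begin{equation}\label{eq:inner}
u_t=\prox_{\alpha h}\big(v_{t-1}-\alpha\nabla\psi(v_{t-1})\big),\qquad
v_t=u_t+\beta_t(u_t-u_{t-1}),\qquad t=1,\dots,n.
\end{equation}
We use three schedules.
\begin{itemize}[leftmargin=1.2cm]
\item[(G)] \emph{Gradient steps}: $\beta_t=0$.
\item[(F)] \emph{FISTA} \cite{bt}: $\beta_t=(\theta_t-1)/\theta_{t+1}$, where $\theta_0=0$ and $\theta_{t+1}=\big(1+\sqrt{1+4\theta_t^2}\big)/2$.
\item[(T)] \emph{Two phases}: $n=9m$ for an integer $m\ge1$. For $t<8m$, $\beta_t$ is as in (F). Then $\beta_{8m}=0$, and
\[
\beta_{n-j}=\frac{q_{j-1}-1}{q_j}\quad(1\le j<m),\qquad\text{where}\quad q_0=2,\quad q_{j+1}=1+\sqrt{q_j^2-q_j+1}.
\]
\end{itemize}
The \emph{weights} of a schedule and its \emph{total weight} are
\begin{equation}\label{eq:weights}
\omega_n:=1,\qquad\omega_t:=1+\beta_t\omega_{t+1}\quad(1\le t<n),\qquad\Gamma:=\sum_{t=1}^n\omega_t.
\end{equation}
Since $1\le\omega_t\le n-t+1$, we always have $n\le\Gamma\le n(n+1)/2$. For (G), $\Gamma=n$. For (F) and (T), $\Gamma$ is of order $n^2$; see Lemma~\ref{lem:schedules}.

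Let $d_t:=u_t-v_{t-1}$ and $\rho\in(0,1)$. We impose the step size conditions
\begin{equation}\label{eq:step}
\begin{gathered}
\psi(u_t)\le\psi(v_{t-1})+\langle\nabla\psi(v_{t-1}),d_t\rangle+\frac{\rho}{2\alpha}\|d_t\|^2\quad(1\le t\le n),\\
\alpha\|\nabla\psi(u_n)-\nabla\psi(v_{n-1})\|\le\|d_n\|.
\end{gathered}
\end{equation}
They hold automatically if $\nabla\psi$ is $L$-Lipschitz and $\alpha L\le\rho$. They do not require $u_n$ to be close to a minimizer of $\phi$, or even that a minimizer exists. The method is stated in Algorithm~\ref{alg}.

\begin{algorithm}[ht]
\caption{A truncated augmented Lagrangian method (tALM) for problem \eqref{eq:main}}\label{alg}
\textbf{Input:} $\tau>0$, $\rho\in(0,1)$, $w^0\in\R^M$ and $x^0\in\R^N$.\\
\textbf{for} $k=0,1,2,\dots$ \textbf{do}
\begin{itemize}[leftmargin=2.2cm]
\item[\textbf{Step 1.}] Choose a schedule (G), (F) or (T), with length $n_k$ and total weight $\Gamma_k$, and choose $\sigma_k,\alpha_k>0$ with
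\begin{equation}\label{eq:couple}
\sigma_k=\tau\alpha_k\Gamma_k.
\end{equation}
Run \eqref{eq:inner} on $\cL_{\sigma_k}(\cdot,x^k)$ from $w^k$, where $\alpha_k$ must satisfy \eqref{eq:step}. Set $w^{k+1}=u_{n_k}$.
\item[\textbf{Step 2.}] Set $y^{k+1}=w^{k+1}$, or let $y^{k+1}$ be any point with
\begin{equation}\label{eq:cauchy}
\cL_{\sigma_k}(y^{k+1},x^k)\le\cL_{\sigma_k}(w^{k+1},x^k).
\end{equation}
\item[\textbf{Step 3.}] Set $x^{k+1}=\prox_{\sigma_kf}\big(x^k+\sigma_kF(y^{k+1})\big)$.
\end{itemize}
\textbf{end for}
\end{algorithm}

With $y^{k+1}=w^{k+1}$, this is exactly the ALM \eqref{eq:alm} with a warm-started inner solver that is stopped after $n_k$ steps. If $\sigma_k$, $\alpha_k$ and the schedule do not depend on $k$, then \eqref{eq:couple} is no restriction and merely defines $\tau$. If no Lipschitz constant is known, one chooses $\sigma_k$ freely and uses \emph{doubling}. That is, one tries $n=1,2,4,\dots$ (or $m=1,2,4,\dots$ for (T)), each time from $w^k$ with $\alpha=\sigma_k/(\tau\Gamma)$, until \eqref{eq:step} holds. Lemma~\ref{lem:local} shows that this terminates.

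One might expect extra inner work to be harmless. The next example shows that it can cause divergence.

\begin{example}\label{ex}
Let $M=N=1$, $\ell(y,x)=xy$ and $\sigma=1$, so that $\cL_1(y,x)=xy+y^2/2$. An ALM iteration with one gradient step of size $1/4$, started at the previous $y$, maps $(y,x)$ to $\big(\frac34(x+y)-x,\frac34(x+y)\big)$. An exact iteration maps $(y,x)$ to $(-x,0)$. Each of these methods converges on its own. However, two iterations of the first kind followed by one of the second give
\[
(1,0)\mapsto\big(\tfrac34,\tfrac34\big)\mapsto\big(\tfrac38,\tfrac98\big)\mapsto\big(-\tfrac98,0\big).
\]
Repeating this pattern diverges geometrically. By continuity of the spectral radius, the same happens if the exact solve is replaced by sufficiently many gradient steps. Hence \eqref{eq:couple} cannot be dropped, and Step~1 cannot be started from $y^k$ in place of $w^k$.
\end{example}

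The closest earlier method is that of Tran-Dinh, Alacaoglu, Fercoq and Cevher \cite{tafc}, for linear $F$. They also prescribe the number of accelerated inner steps and analyze the two loops jointly, without a bound on the subproblem error. They prove an $O(1/T)$ bound on objective error and infeasibility after $T$ steps. Their inner counts and penalties grow geometrically, and each inner run restarts from an auxiliary sequence of the accelerated method. Here the count may stay fixed, the plain last iterate is used, and we obtain convergence of the iterates and bounds on the KKT residual. Li and Qu \cite{liqu} also use explicit counts, chosen to guarantee a prescribed accuracy. Sabach and Teboulle \cite{st} analyze many single-step methods through one inequality for the primal update. We prove an inequality of a similar type for an entire inner run.

Several further ideas are borrowed. A Lyapunov function in an auxiliary pair $(w^k,x^k)$ was used by Eckstein and Silva \cite{es}. Our inequality for the inner run is a discrete, accelerated analogue of the evolution variational inequality for gradient flows \cite{ags}. Condition \eqref{eq:cauchy} is modeled on the Cauchy condition of trust-region methods \cite{cgt}. The second phase of (T) is a variant of the gradient-reducing methods OGM-G \cite{kf} and FISTA-G \cite{lpr}, and \cite{lpr} already runs such a method after FISTA. We prove all the properties of these schedules that we need. Table~\ref{tab} summarizes the comparison.

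\begin{table}[ht]
\centering
\caption{Some inexact ALMs. The last column counts gradient steps for an $\varepsilon$-KKT point. A dash means that we know of no such bound in the cited work.}\label{tab}
\small
\begin{tabular}{llll}
\toprule
Method & Inner solver stopped by & Setting & Complexity\\
\midrule
Eckstein--Silva \cite{es} & relative error & nonlinear & --\\
ripALM \cite{ripalm} & relative error & linear & --\\
Tran-Dinh et al.\ \cite{tafc} & growing count & linear & --\\
Lu--Mei \cite{lumei} & absolute error & nonlinear & $O(\varepsilon^{-1}\log\varepsilon^{-1})$\\
Sujanani et al.\ \cite{sgw} & residual tolerance & linear, compact domain & $O(\varepsilon^{-1})$\\
\textbf{tALM} & fixed or variable count & nonlinear & $O(\varepsilon^{-1})$ (Thm.~\ref{thm:complexity})\\
\bottomrule
\end{tabular}
\end{table}

\section{Convergence analysis}\label{sec:conv}

For the iterates of Algorithm~\ref{alg}, define
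\[
\Lambda:=\mathrm{Diag}(\tau I_M,I_N),\qquad z^k:=(w^k,x^k),\qquad D_k:=\dist_\Lambda(z^k,\cZ^*),\qquad R:=D_0.
\]
Each iteration yields a computable KKT certificate. In the notation of the $k$-th inner run, let
\[
\widehat x^{k+1}:=X(u_n),\qquad p^{k+1}:=\nabla\psi(u_n)-\nabla\psi(v_{n-1})-d_n/\alpha_k.
\]
The optimality conditions of the two proximal mappings give
\begin{equation}\label{eq:cert}
\eta^{k+1}:=\big(p^{k+1},\,\sigma_k^{-1}(x^k-\widehat x^{k+1})\big)\in\partial\ell(w^{k+1},\widehat x^{k+1}).
\end{equation}
We set $r_{k+1}:=\|\eta^{k+1}\|_{\Lambda^{-1}}$, and call $(w^{k+1},\widehat x^{k+1})$ an \emph{$\varepsilon$-KKT point} if $r_{k+1}\le\varepsilon$. If $y^{k+1}=w^{k+1}$, this point is the current iterate. We also put $\bar s^k:=\Gamma_k^{-1}\sum_t\omega_tX(v_{t-1})$.

The analysis rests on the following inequality.

\begin{proposition}\label{prop:key}
For all $z^*\in\cZ^*$ and $k\ge0$,
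\begin{equation}\label{eq:fejer}
\|z^{k+1}-z^*\|_\Lambda^2+c_k\sigma_k^2r_{k+1}^2\le\|z^k-z^*\|_\Lambda^2,
\end{equation}
where $c_k=(1-\rho)/(6\Gamma_k^2)$ for schedules {\rm(G)} and {\rm(F)}, and $c_k=10^{-5}(1-\rho)$ for schedule {\rm(T)}.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:key}.
\end{proof}

The exact pALM with $\tau_k\equiv\tau$ satisfies \eqref{eq:fejer} with $c_k=1$. Thus schedule (T) reproduces this inequality up to a factor that depends neither on the problem nor on $\sigma_k$. We have not tried to optimize that factor.

\begin{theorem}\label{thm:conv}
Suppose that $\sup_kn_k/\sigma_k^2<\infty$. Then the following statements hold.
\begin{enumerate}[label=(\roman*)]
\item The sequence $\{(w^k,x^k)\}$ converges to a saddle point of $\ell$.
\item Every accumulation point of $\{y^k\}$ solves \eqref{eq:main}.
\item For $J\ge1$, let $(\bar y,\bar x)$ be the average of $(y^{k+1},\bar s^k)$, $0\le k<J$, with weights proportional to $\sigma_k$. For all $(u,s)\in\dom h\times\dom f$,
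\[
\ell(\bar y,s)-\ell(u,\bar x)\le\frac{\|z^0-(u,s)\|_\Lambda^2}{2\sum_{k<J}\sigma_k}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:conv}.
\end{proof}

The hypothesis holds for constant parameters. By Lemma~\ref{lem:local}, it also holds under doubling whenever $\inf_k\sigma_k>0$.

We next assume an error bound. It follows from the one used in \cite{lst,ripalm}, and it holds whenever $\partial\ell$ is polyhedral \cite{lst}. This covers linear programming, convex quadratic programming and quadratically regularized optimal transport.

\begin{assumption}\label{as:eb}
There is $\kappa>0$ such that $\dist_\Lambda(z,\cZ^*)\le\kappa\|\eta\|_{\Lambda^{-1}}$ whenever $\eta\in\partial\ell(z)$ and $\dist_\Lambda(z,\cZ^*)\le R$.
\end{assumption}

\begin{theorem}\label{thm:rate}
Under Assumption~\ref{as:eb}, for all $k\ge0$,
\begin{equation}\label{eq:rate}
D_{k+1}^2\le(\kappa^2+2\kappa\sigma_k)\,r_{k+1}^2
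\qquad\text{and}\qquad
D_{k+1}\le\Big(1+\frac{c_k\sigma_k^2}{\kappa^2+2\kappa\sigma_k}\Big)^{-1/2}D_k.
\end{equation}
Hence $D_k\to0$ Q-linearly for constant parameters, and Q-superlinearly for schedule {\rm(T)} with $\sigma_k\to\infty$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:rate}.
\end{proof}

The corresponding results in \cite{ripalm} use the error bound to prove convergence of the primal sequence, and their rate requires lower bounds on $\tau_k$ and $\sigma_k$. Neither restriction arises here.

Since the inner work is explicit, we can also bound the total cost. We update the penalty in the manner of Powell \cite{powell}:
\begin{equation}\label{eq:powell}
\sigma_0=1,\qquad r_0=+\infty,\qquad
\sigma_{k+1}=\begin{cases}\sigma_k,&\text{if }r_{k+1}\le r_k/2,\\ 2\sigma_k,&\text{otherwise.}\end{cases}
\end{equation}
Let $(y^*,x^*)$ be the saddle point nearest to $z^0$, let $\varrho:=R/\sqrt\tau$, and let $\mathcal B$ be the closed ball of radius $7\varrho$ about $y^*$. Let $L_{\nabla g}$ and $L_{F'}$ be Lipschitz constants of $\nabla g$ and $F'$ on $\mathcal B$, and let $L_F:=\max_{\mathcal B}\|F'\|$. Define
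\begin{equation}\label{eq:L}
L_0:=L_{\nabla g}+L_{F'}(\|x^*\|+R),\qquad L_1:=L_F^2+7\varrho L_FL_{F'}.
\end{equation}
For problem \eqref{eq:lin}, $L_0=0$ and $L_1=\|A\|^2$.

\begin{theorem}\label{thm:complexity}
Run Algorithm~\ref{alg} with schedule {\rm(T)}, doubling and rule \eqref{eq:powell}. For $\varepsilon>0$, let
\[
S:=\max\big\{1,\min\{\kappa,R/\varepsilon\}\big\},
\]
where $\kappa:=+\infty$ if Assumption~\ref{as:eb} fails. Then an $\varepsilon$-KKT point is found within
\[
C_\rho\Big(\sqrt{(1+L_0/\tau)S}+S\sqrt{L_1/\tau}\Big)\log\Big(2+\frac{R}{S\varepsilon}\Big)
\]
inner steps in total, including the runs rejected during doubling. The constant $C_\rho$ depends only on $\rho$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:complexity}.
\end{proof}

\begin{remark}[Comments on the complexity]
The algorithm uses none of $L_0$, $L_1$, $R$ and $\kappa$, and it uses $\varepsilon$ only to stop. Without an error bound the logarithm is bounded by a constant, and the cost is $O(\varepsilon^{-1})$. In high dimension, no deterministic first-order method has a better order, even for linear equations \cite{nem}. With an error bound and $\kappa\ge1$, the cost is $O(\kappa\log\varepsilon^{-1})$. These orders are known for other algorithms, such as anchored extragradient methods for smooth saddle problems \cite{yr} and restarted primal-dual methods for linear programs \cite{ahll}. Theorem~\ref{thm:complexity} shows that the vanilla ALM attains both at once on the whole class \eqref{eq:main}.
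\end{remark}

\section{Applications of tALM}\label{sec:app}

\subsection{A fixed number of FISTA steps}

For problem \eqref{eq:lin} with $A\ne0$, the gradient of $\phi_k:=\cL_\sigma(\cdot,x^k)$ is $\sigma\|A\|^2$-Lipschitz. Hence \eqref{eq:step} need not be checked.

\begin{corollary}\label{cor:fixed}
Apply the ALM \eqref{eq:alm} to the dual of \eqref{eq:lin}, computing $y^{k+1}$ by $n_k$ gradient or FISTA steps started at $y^k$.
\begin{enumerate}[label=(\roman*)]
\item Fix one of the two inner solvers, any $n_k\equiv n\ge1$, any $\sigma_k\equiv\sigma>0$ and any step size $0<\alpha<1/(\sigma\|A\|^2)$. Then $(y^k,x^k)$ converges to a primal-dual solution. Under Assumption~\ref{as:eb}, $D_k\to0$ Q-linearly.
\item Use FISTA with an arbitrary sequence $\{n_k\}$, and set $\sigma_k=\sqrt{\rho\tau\Gamma_k}/\|A\|$ and $\alpha_k=\rho/(\sigma_k\|A\|^2)$. Then $(y^k,x^k)$ converges to a primal-dual solution. After $T=\sum_{k<J}n_k$ steps, the averages of Theorem~\ref{thm:conv}(iii) satisfy
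\[
\ell(\bar y,s)-\ell(u,\bar x)\le\sqrt{\frac2{\rho\tau}}\;\frac{\|A\|\,\|z^0-(u,s)\|_\Lambda^2}{T}.
\]
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), apply Theorems~\ref{thm:conv} and~\ref{thm:rate} with $\tau=\sigma/(\alpha\Gamma)$ and $\rho=\alpha\sigma\|A\|^2$. In (ii), \eqref{eq:couple} holds, and the claims follow from Theorem~\ref{thm:conv} and $\Gamma_k\ge\max\{n_k,n_k^2/8\}$.
\end{proof}

The bound in (ii) does not depend on how the $T$ steps are divided among the subproblems.

\subsection{One semismooth Newton step per multiplier update}

Step~2 accepts trial points from any source. For problem \eqref{eq:lin}, fix $\sigma>0$ and $0<\alpha<1/(\sigma\|A\|^2)$. From arbitrary $y^0$, $w^0$ and $x^0$, perform
\begin{equation}\label{eq:newton}
\left\{\begin{aligned}
w^{k+1}&=w^k-\alpha\nabla\phi_k(w^k),\\
\widetilde y^{k+1}&=y^k-(\sigma AV_kA^\top+\mu_kI)^{-1}\nabla\phi_k(y^k),\\
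y^{k+1}&\in\arg\min\big\{\phi_k(y):y\in\{\widetilde y^{k+1},w^{k+1}\}\big\},\\
x^{k+1}&=\prox_{\sigma f}(x^k+\sigma A^\top y^{k+1}).
\end{aligned}\right.
\end{equation}
Here $\mu_k>0$, and $V_k$ belongs to the Clarke Jacobian of $\prox_{\sigma f}$ at $x^k+\sigma A^\top y^k$. If $\mu_k=\tau_k/\sigma$, then $\widetilde y^{k+1}$ is the first full semismooth Newton step on the pALM subproblem of \cite{ripalm}. There is no inner loop, no line search and no test such as \eqref{eq:rip}.

\begin{theorem}\label{thm:newton}
The following statements hold for \eqref{eq:newton}.
\begin{enumerate}[label=(\roman*)]
\item For any choice of $\{\mu_k\}$ and $\{V_k\}$, the sequence $\{(w^k,x^k)\}$ converges to a saddle point $(y^*,x^*)$. Under Assumption~\ref{as:eb}, $D_k\to0$ Q-linearly.
\item Suppose that $\mu_k\to0$, that $\prox_{\sigma f}$ is continuously differentiable near $x^*+\sigma A^\top y^*$, and that its Jacobian $V$ at this point satisfies $AVA^\top\succ0$. Suppose also that, near $x^*$, the exact ALM update contracts $\dist(\cdot,\cX^*)$ by a factor $\nu\in(0,1)$. Then $y^k\to y^*$ and
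\[
\limsup_{k\to\infty}\,\dist(x^k,\cX^*)^{1/k}\le\nu.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:newton}.
\end{proof}

Under an error bound with Euclidean modulus $\kappa_0$, one can take $\nu=\kappa_0/\sqrt{\kappa_0^2+\sigma^2}$ \cite{luque,rockafellar}. Statement (i) does not use the form of $\widetilde y^{k+1}$. It therefore also holds for inexact Newton steps, quasi-Newton steps and block coordinate sweeps.

\subsection{The split Bregman method}

Let $h_1$ and $h_2$ be proper closed convex functions, and consider
\begin{equation}\label{eq:two}
\min_{u,v}\quad h_1(u)+h_2(v)\quad\text{s.t.}\quad Bu+Cv=b,
\end{equation}
with $\cL_\sigma(u,v,x):=h_1(u)+h_2(v)+\langle x,Bu+Cv-b\rangle+\frac\sigma2\|Bu+Cv-b\|^2$. The split Bregman method of Goldstein and Osher \cite{go} is the ALM with $n$ alternating sweeps per subproblem. Starting from $v_0=v^k$, it computes
\begin{equation}\label{eq:sb}
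\begin{gathered}
u_t\in\arg\min_u\cL_\sigma(u,v_{t-1},x^k),\qquad v_t\in\arg\min_v\cL_\sigma(u_t,v,x^k),\qquad t=1,\dots,n,\\
(u^{k+1},v^{k+1})=(u_n,v_n),\qquad x^{k+1}=x^k+\sigma(Bu^{k+1}+Cv^{k+1}-b).
\end{gathered}
\end{equation}
Convergence is classical for $n=1$, which is ADMM, and for exact minimization; see, e.g., \cite{wutai}. The argument behind Proposition~\ref{prop:key} settles the remaining cases.

\begin{theorem}\label{thm:sb}
Suppose that \eqref{eq:two} has a KKT point and that the minimizers in \eqref{eq:sb} exist. For every $\sigma>0$ and every fixed $n\ge2$, the sequence $\{x^k\}$ converges to a dual solution, $Bu^k+Cv^k\to b$, and $h_1(u^k)+h_2(v^k)$ converges to the optimal value. If $B$ and $C$ are injective, then $\{(u^k,v^k)\}$ converges to a solution.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:sb}.
\end{proof}

\section{Conclusions}\label{sec:concl}

For convex problems, the error criterion of the ALM can be replaced by a count of inner steps that is tied to the penalty through \eqref{eq:couple}. The resulting method keeps the convergence properties of the exact pALM, attains the optimal first-order complexity with a suitable schedule, and accepts steps from any other solver. Our results are theoretical, and a numerical comparison with ripALM remains to be done. It is also open whether Theorem~\ref{thm:newton}(ii) holds when the proximal mapping is only semismooth.

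\appendix

\section{Proofs for Section~\ref{sec:conv}}

\subsection{Proof of Proposition~\ref{prop:key}}\label{app:key}

We fix one outer iteration and drop the index $k$. The maximization that defines $\phi(y)$ is strongly concave with modulus $1/\sigma$, and its solution is $X(y)$. Hence
\begin{equation}\label{eq:concave}
\ell(y,s)-\frac1{2\sigma}\|s-x\|^2\le\phi(y)-\frac1{2\sigma}\|s-X(y)\|^2
\qquad(y\in\dom h,\ s\in\dom f).
\end{equation}
Define
\[
s_t:=X(v_{t-1}),\qquad\ell_t(u):=\ell(u,s_t)-\frac1{2\sigma}\|s_t-x\|^2,\qquad K_t:=\|u_t-u_{t-1}\|^2.
\]
By \eqref{eq:concave}, $\ell_t\le\phi$. For $a=(a_1,\dots,a_n)\ge0$, put $a_{n+1}:=0$ and
\[
\lambda_t(a):=(1-\beta_t^2)\sum_{i\le t}a_i-a_t-\beta_t(1+\beta_t)a_{t+1}.
\]

\begin{lemma}\label{lem:weighted}
Consider any schedule, and suppose that the first line of \eqref{eq:step} holds. Let $u\in\dom h$ and $\delta_t:=\|u_t-u\|^2-\|u_{t-1}-u\|^2$. For every $a\ge0$,
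\begin{equation}\label{eq:weighted}
\sum_{t=1}^n\Big[(a_t-\beta_ta_{t+1})\delta_t+2\alpha a_t\big(\phi(u_n)-\ell_t(u)\big)+(1-\rho)a_t\|d_t\|^2+\lambda_t(a)K_t\Big]\le0.
\end{equation}
\end{lemma}
\begin{proof}
The smooth part of $\ell_t$ is convex, and it has the same value and gradient as $\psi$ at $v_{t-1}$. So it majorizes the linearization of $\psi$ at $v_{t-1}$. The point $u_t$ minimizes the sum of this linearization, $h$ and $\frac1{2\alpha}\|\cdot-v_{t-1}\|^2$. Strong convexity of that sum and \eqref{eq:step} give
\begin{equation}\label{eq:basic}
2\alpha\big(\phi(u_t)-\ell_t(u)\big)+(1-\rho)\|d_t\|^2+\|u_t-u\|^2\le\|v_{t-1}-u\|^2.
\end{equation}
We have $\|v_t-u\|^2=\|u_t-u\|^2+\beta_t\delta_t+\beta_t(1+\beta_t)K_t$. With $\delta_0=K_0:=0$, it follows that
\begin{equation}\label{eq:basic2}
\delta_t-\beta_{t-1}\delta_{t-1}+2\alpha\big(\phi(u_t)-\ell_t(u)\big)+(1-\rho)\|d_t\|^2\le\beta_{t-1}(1+\beta_{t-1})K_{t-1}.
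\end{equation}
For $1\le j<n$, inequality \eqref{eq:basic} with $t=j+1$ and $u=u_j$ gives $2\alpha(\phi(u_j)-\phi(u_{j+1}))\ge K_{j+1}-\beta_j^2K_j$. Summing over $j\ge t$ and using $\beta_n=0$, we get
\[
2\alpha\phi(u_t)\ge2\alpha\phi(u_n)-K_t+\sum_{j=t}^n(1-\beta_j^2)K_j.
\]
Insert this into \eqref{eq:basic2}, multiply by $a_t$, and sum over $t$.
\end{proof}

For the weights \eqref{eq:weights}, we have $\omega_t-\beta_t\omega_{t+1}=1$ for all $t\le n$, and
\[
\lambda_t(\omega)=(1-\beta_t^2)\sum_{i\le t}\omega_i-\omega_t-(1+\beta_t)(\omega_t-1).
\]
In particular, $\lambda_n(\omega)=\Gamma-1\ge0$. An \emph{initial segment} of a schedule is the schedule of length $n'\le n$ with coefficients $\beta_1,\dots,\beta_{n'-1}$. It has its own weights, whose total is at most $\Gamma$.

\begin{lemma}\label{lem:schedules}
For schedules {\rm(G)}, {\rm(F)} and {\rm(T)} and their initial segments, $\lambda_t(\omega)\ge0$ for all $t$. For {\rm(F)}, $\Gamma\ge n^2/8$. For {\rm(T)},
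\begin{equation}\label{eq:T}
8m^2\le\Gamma\le45m^2,\qquad\sum_{t>8m}\omega_t\ge\frac{m^2}{10},\qquad\lambda_t(\omega)\ge6m^2(1-\beta_t^2)\quad(t>8m).
\end{equation}
\end{lemma}
\begin{proof}
For (G), $\lambda_t(\omega)=t-1$.

For (F), the relation $\theta_t^2-\theta_t=\theta_{t-1}^2$ gives $\sum_{i\le t}\theta_i=\theta_t^2$. By backward induction it also gives
\[
\omega_t=\zeta_t\theta_t,\qquad\zeta_t:=1-\theta_{t-1}^2/\theta_n^2.
\]
The numbers $\zeta_t\in(0,1]$ decrease with $t$. Hence $\sum_{i\le t}\omega_i\ge\zeta_t\theta_t^2$ and $\omega_t-1\le\zeta_t(\theta_t-1)$. For $t<n$, we obtain
\[
\frac{\lambda_t(\omega)}{\zeta_t}\ge(1-\beta_t^2)\theta_t^2-\theta_t-(1+\beta_t)(\theta_t-1)
=(\theta_t-1)^2\,\frac{\theta_{t+1}^2-\theta_{t+1}-\theta_t^2}{\theta_{t+1}^2}=0.
\]
Moreover, $\Gamma=\theta_n^2-\theta_n^{-2}\sum_{i<t\le n}\theta_i\theta_t\ge\theta_n^2/2\ge n^2/8$, because $\theta_n\ge n/2$. Initial segments of (G) and (F) are schedules of the same kind.

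For (T), the recursion for $q_j$ gives
\begin{equation}\label{eq:q}
\tfrac12\le q_{j+1}-q_j\le1\quad(j\ge0),\qquad q_j(1-\beta_{n-j}^2)=2+\beta_{n-j}\quad(1\le j<m).
\end{equation}
Since $\beta_{8m}=0$, the first $8m$ weights are those of (F) with length $8m$. So their sum is at least $8m^2$, and $\lambda_t(\omega)\ge0$ for $t\le8m$. For $t=n-j$ with $1\le j<m$, we have $\omega_t\le m$ and $q_j\le2m$. Then \eqref{eq:q} yields
\[
\lambda_t(\omega)\ge8m^2(1-\beta_t^2)-(2+\beta_t)\omega_t=(1-\beta_t^2)(8m^2-q_j\omega_t)\ge6m^2(1-\beta_t^2).
\]
Also $\lambda_n(\omega)=\Gamma-1\ge6m^2$ and $\Gamma\le n(n+1)/2\le45m^2$. The same argument applies to initial segments longer than $8m$, and the other initial segments are of type (F).

Finally, \eqref{eq:q} gives $\beta_{n-j}\ge1-2/q_j\ge j/(j+4)$. By induction, $\omega_{n-j}\ge1+j/5$ for $0\le j<m$, and these numbers sum to at least $m^2/10$.
\end{proof}

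\begin{proof}[Proof of Proposition~\ref{prop:key}]
\textbf{Step I: a one-iteration inequality.} Define
\[
E:=\frac1\Gamma\sum_t\omega_t\|s_t-x\|^2+\tau(1-\rho)\sum_t\omega_t\|d_t\|^2+\tau\sum_t\lambda_t(\omega)K_t.
\]
Every term is nonnegative by Lemma~\ref{lem:schedules}. Take $a=\omega$ in \eqref{eq:weighted} and multiply by $\tau$. Since $\tau\alpha=\sigma/\Gamma$ and $\ell(u,\cdot)$ is concave,
\[
\tau\|u_n-u\|^2+2\sigma\big(\phi(u_n)-\ell(u,\bar s)\big)+E\le\tau\|w-u\|^2.
\]
Now add $2\sigma$ times \eqref{eq:concave}. For every $y$ with $\phi(y)\le\phi(u_n)$ and every $z=(u,s)\in\dom h\times\dom f$, we obtain
\begin{equation}\label{eq:master}
\|(u_n,X(y))-z\|_\Lambda^2+2\sigma\big(\ell(y,s)-\ell(u,\bar s)\big)+E\le\|(w,x)-z\|_\Lambda^2.
\end{equation}
If $z\in\cZ^*$, then $\ell(y,s)\ge\ell^*\ge\ell(u,\bar s)$. It therefore suffices to prove $c\sigma^2r^2\le E$. By \eqref{eq:step}, $\|p\|\le2\|d_n\|/\alpha$, and so
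\begin{equation}\label{eq:r}
\sigma^2r^2\le4\tau\Gamma^2\|d_n\|^2+\|\widehat x-x\|^2.
\end{equation}
We also record that \eqref{eq:concave} and \eqref{eq:couple} give
\begin{equation}\label{eq:gap}
2\alpha\big(\phi(u_n)-\ell_t(u_n)\big)\ge\frac1{\tau\Gamma}\|s_t-\widehat x\|^2.
\end{equation}

\textbf{Step II: schedules (G) and (F).} Use \eqref{eq:basic} with $t=n$ and $u=u_n$. With \eqref{eq:gap}, it gives $\|s_n-\widehat x\|^2\le\tau\Gamma\|d_n\|^2$. Hence
\[
\sigma^2r^2\le(4\Gamma^2+2\Gamma)\tau\|d_n\|^2+2\|s_n-x\|^2\le\frac{6\Gamma^2}{1-\rho}E.
\]

\textbf{Step III: schedule (T).} We apply Lemma~\ref{lem:weighted} again, with different weights. Let
\[
Q_0:=2,\qquad Q_{j+1}:=(1-1/q_j)Q_j,\qquad H_j:=Q_j/q_j=Q_j-Q_{j+1}.
\]
Then $H_0=1$, and $H_j=\beta_{n-j}H_{j-1}$ for $1\le j<m$. Take $a_{n-j}=H_j$ for $0\le j<m$, and $a_t=0$ for $t\le8m$. Since $\beta_{8m}=0$, we have $a_t-\beta_ta_{t+1}=0$ for all $t<n$, and $\lambda_t(a)=0$ for $t\le8m$. For $t=n-j$ with $1\le j<m$, \eqref{eq:q} gives
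\[
\lambda_t(a)=(1-\beta_t^2)(Q_j-Q_m)-(2+\beta_t)H_j=-(1-\beta_t^2)Q_m.
\]
Also $\lambda_n(a)=1-Q_m$. Choose $u=u_n$, so that $\delta_n=-K_n$. Then \eqref{eq:weighted} and \eqref{eq:gap} yield
\begin{equation}\label{eq:second}
(1-\rho)\|d_n\|^2+\frac1{\tau\Gamma}\sum_{j<m}H_j\|s_{n-j}-\widehat x\|^2\le Q_mU,
\qquad U:=\sum_{t>8m}(1-\beta_t^2)K_t.
\end{equation}
By \eqref{eq:T}, $\tau U\le E/(6m^2)$.

To bound $Q_m$, note that $(q-\frac12+\frac1{2q})^2=q^2-q+1+\frac14(1-\frac1q)^2$. Hence $q_{j+1}+1\le(q_j+1)(1+\frac1{2q_j})$. Since $(1+\frac1{2q})^2(1-\frac1q)\le1$, the sequence $(q_j+1)^2Q_j$ is nonincreasing. It starts at $18$, and $q_m\ge m/2$, so $Q_m\le72/m^2$. Thus \eqref{eq:second} gives
\[
4\tau\Gamma^2\|d_n\|^2\le\frac{4\cdot45^2\cdot72}{6(1-\rho)}E=\frac{97200}{1-\rho}E.
\]
Next, $H_j\ge Q_m/(2m)$ for $j<m$. So \eqref{eq:second} also gives $\sum_{t>8m}\|s_t-\widehat x\|^2\le2m\tau\Gamma U\le15mE$. Using \eqref{eq:T} and $\omega_t\le m$ for $t>8m$, we find
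\[
\frac{m^2}{10}\|\widehat x-x\|^2\le2\sum_{t>8m}\omega_t\big(\|s_t-\widehat x\|^2+\|s_t-x\|^2\big)\le2(15m^2+\Gamma)E\le120m^2E.
\]
By \eqref{eq:r}, $\sigma^2r^2\le(97200+1200)E/(1-\rho)\le10^5E/(1-\rho)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:conv}}\label{app:conv}

\begin{proof}
\textit{Statement (i).} The hypothesis implies $\inf_k\sigma_k>0$. Let $E_k$ be the quantity $E$ at iteration $k$. By \eqref{eq:master}, $\|z^k-z^*\|_\Lambda$ is nonincreasing for every $z^*\in\cZ^*$, and $E_k\to0$. In particular, $\{z^k\}$ is bounded.

Suppose that $(w^{k+1},x^k)\to(w',x')$ along a subsequence. We claim that $(w',x')\in\cZ^*$. Passing to a further subsequence, we may assume that $\sigma_k$ is bounded or tends to infinity along it.

If $\sigma_k$ is bounded, then so are $n_k$ and $\Gamma_k$, and $c_k$ is bounded away from zero. By \eqref{eq:fejer}, $\sigma_kr_{k+1}\to0$. Hence $\eta^{k+1}\to0$ and $\widehat x^{k+1}-x^k\to0$. The claim follows from \eqref{eq:cert}, since $\partial\ell$ has a closed graph.

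If $\sigma_k\to\infty$, use \eqref{eq:master} with $y=u_n$. For every $z=(u,s)\in\dom h\times\dom f$, it gives
\[
\ell(w^{k+1},s)-\ell(u,\bar s^k)\le\|z^k-z\|_\Lambda^2/(2\sigma_k)\to0.
\]
By Jensen's inequality, $\|\bar s^k-x^k\|^2\le E_k\to0$. Lower semicontinuity of $h$ and $f$ now gives $\ell(w',s)\le\ell(u,x')$ for all such $(u,s)$. This proves the claim.

Thus all accumulation points of $\{w^k\}$ lie in $\cY^*$, and all those of $\{x^k\}$ lie in $\cX^*$. So $\{z^k\}$ has an accumulation point $z^*\in\cZ^*$. Since $\|z^k-z^*\|_\Lambda$ is nonincreasing, $z^k\to z^*$.

\textit{Statement (ii).} Take $z=(y^*,s)$ in \eqref{eq:master}, with $y^*\in\cY^*$ and $s\in\dom f$. Then
\[
2\sigma_k\big(\ell(y^{k+1},s)-\ell^*\big)\le\|z^k-z\|_\Lambda^2-\|z^{k+1}-z\|_\Lambda^2\to0.
\]
So every accumulation point $y'$ of $\{y^k\}$ satisfies $\sup_s\ell(y',s)\le\ell^*$. The left-hand side is the objective of \eqref{eq:main} at $y'$.

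\textit{Statement (iii).} Sum \eqref{eq:master} over $k<J$, and use that $\ell$ is convex-concave.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}}\label{app:rate}

\begin{proof}
Write $\widehat x:=\widehat x^{k+1}$ and $\widehat z:=(w^{k+1},\widehat x)$. By \eqref{eq:master} with $y=u_n$, we have $\dist_\Lambda(\widehat z,\cZ^*)\le D_k\le R$. Let $z^*=(y^*,x^*)$ be the saddle point nearest to $\widehat z$. By \eqref{eq:cert} and Assumption~\ref{as:eb}, $\|\widehat z-z^*\|_\Lambda\le\kappa r_{k+1}$.

Since $p^{k+1}$ is a subgradient of $\ell(\cdot,\widehat x)$ at $w^{k+1}$, and $\ell(y^*,\widehat x)\le\ell^*$,
\[
\phi(w^{k+1})=\ell(w^{k+1},\widehat x)-\frac{\|\widehat x-x^k\|^2}{2\sigma_k}
\le\ell^*+\langle p^{k+1},w^{k+1}-y^*\rangle-\frac{\|\widehat x-x^k\|^2}{2\sigma_k}.
\]
Use \eqref{eq:concave} at $(y^{k+1},x^*)$, together with \eqref{eq:cauchy} and $\ell(y^{k+1},x^*)\ge\ell^*$. This gives
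\begin{align*}
\|x^{k+1}-x^*\|^2&\le\|x^k-x^*\|^2-\|\widehat x-x^k\|^2+2\sigma_k\langle p^{k+1},w^{k+1}-y^*\rangle\\
&=\|\widehat x-x^*\|^2+2\sigma_k\langle\eta^{k+1},\widehat z-z^*\rangle.
\end{align*}
Adding $\tau\|w^{k+1}-y^*\|^2$ to both sides, we get
\[
D_{k+1}^2\le\|\widehat z-z^*\|_\Lambda^2+2\sigma_kr_{k+1}\|\widehat z-z^*\|_\Lambda\le(\kappa^2+2\kappa\sigma_k)r_{k+1}^2.
\]
By \eqref{eq:fejer}, $D_{k+1}^2+c_k\sigma_k^2r_{k+1}^2\le D_k^2$. The second inequality in \eqref{eq:rate} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:complexity}}\label{app:complexity}

We first show that the inner iterates stay in the ball $\mathcal B$ used in \eqref{eq:L}.

\begin{lemma}\label{lem:local}
At any iteration of Algorithm~\ref{alg}, if $\sigma=\tau\alpha\Gamma$ and $\alpha(L_0+\sigma L_1)\le\rho$, then \eqref{eq:step} holds.
\end{lemma}
\begin{proof}
Let $(y^*,x^*)$ be as in \eqref{eq:L}. Applying \eqref{eq:fejer} to the earlier iterations, we see that the current pair satisfies $\tau\|w-y^*\|^2+\|x-x^*\|^2\le R^2$. Since $x^*=\prox_{\sigma f}(x^*+\sigma F(y^*))$, we have $\|X(y^*)-x^*\|\le R$. On $\mathcal B$, the map $X$ is $\sigma L_F$-Lipschitz, and so $\|X\|\le\|x^*\|+R+7\varrho\sigma L_F$. Hence $\nabla\psi$ is $(L_0+\sigma L_1)$-Lipschitz on $\mathcal B$.

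It suffices to show that $\|u_t-y^*\|\le\varrho$ for all $t$, since then all $u_t$ and $v_t$ lie in $\mathcal B$. This holds for $t=0$. Suppose that it holds for all indices below $t$. Then $\|v_i-y^*\|\le3\varrho$ for $i<t$. We have
\[
y^*=\prox_{\alpha h}\big(y^*-\alpha(\nabla g(y^*)+F'(y^*)^\top x^*)\big).
\]
Nonexpansiveness of the proximal mapping therefore gives
\[
\|u_t-y^*\|\le3\varrho+\alpha\|\nabla\psi(v_{t-1})-\nabla\psi(y^*)\|+\alpha L_F\|X(y^*)-x^*\|\le6\varrho+\alpha L_FR\le7\varrho.
\]
The last step uses $\tau\alpha^2L_F^2\le\alpha\sigma L_1\le1$. So $u_t\in\mathcal B$, and the first line of \eqref{eq:step} holds up to index $t$.

Apply Lemmas~\ref{lem:weighted} and~\ref{lem:schedules} to the initial segment of length $t$, with its own weights and with $u=y^*$. Let $\Gamma'\le\Gamma$ be its total weight. Since $\ell_i(y^*)\le\ell^*$ and $\phi\ge\ell^*-\frac1{2\sigma}\|x-x^*\|^2$,
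\[
\|u_t-y^*\|^2\le\|w-y^*\|^2+2\alpha\Gamma'\big(\ell^*-\phi(u_t)\big)\le\|w-y^*\|^2+\tau^{-1}\|x-x^*\|^2\le\varrho^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complexity}]
Let $c:=10^{-5}(1-\rho)$ and $W(\sigma):=\sqrt{(1+L_0/\tau)\sigma}+\sigma\sqrt{L_1/\tau}$. Constants in $O(\cdot)$ depend only on $\rho$. By Lemma~\ref{lem:local} and \eqref{eq:T}, doubling stops at the latest when $8m^2\ge\sigma(L_0+\sigma L_1)/(\rho\tau)$. So an outer iteration with penalty $\sigma\ge1$ costs $O(W(\sigma))$ inner steps.

We next bound the penalties used before termination. By \eqref{eq:fejer},
\begin{equation}\label{eq:rbound}
r_{k+1}\le\frac{D_k}{\sqrt c\,\sigma_k}\le\frac{R}{\sqrt c\,\sigma_k}.
\end{equation}
If $\sigma_k\ge R/(\sqrt c\,\varepsilon)$, then iteration $k$ produces an $\varepsilon$-KKT point. Suppose instead that $k\ge1$ and $\sigma_k\ge12\kappa/c$. Since $\sigma_{k-1}\le\sigma_k$, \eqref{eq:rate} and \eqref{eq:rbound} give
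\[
r_{k+1}^2\le\frac{\kappa^2+2\kappa\sigma_k}{c\sigma_k^2}\,r_k^2\le\frac{r_k^2}4,
\]
so the penalty is not increased. It is not increased at $k=0$ either. Hence every penalty used is at most $\bar\sigma$, the largest power of two not exceeding $24S/c$.

Consider the iterations that use a given penalty $\sigma$. The first satisfies \eqref{eq:rbound}. Each of them except the last at least halves the residual and leaves it above $\varepsilon$. So there are at most $2+\log_2\max\{1,R/(\sqrt c\,\sigma\varepsilon)\}$ of them. Write $\sigma=2^{-j}\bar\sigma$, and note that $W(\sigma)\le2^{-j/2}W(\bar\sigma)$. The total cost is at most
\[
O\big(W(\bar\sigma)\big)\sum_{j\ge0}2^{-j/2}\Big(2+j+\log_2\max\Big\{1,\frac R{\sqrt c\,\bar\sigma\varepsilon}\Big\}\Big)
=O\Big(W(S)\log\Big(2+\frac R{S\varepsilon}\Big)\Big).\qedhere
\]
\end{proof}

\section{Proofs for Section~\ref{sec:app}}

\subsection{Proof of Theorem~\ref{thm:newton}}\label{app:newton}

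\begin{proof}
\textit{Statement (i).} Scheme \eqref{eq:newton} is Algorithm~\ref{alg} with schedule (G), $n_k\equiv1$, $\tau=\sigma/\alpha$ and $\rho=\alpha\sigma\|A\|^2$. Theorems~\ref{thm:conv} and~\ref{thm:rate} apply.

\textit{Statement (ii).} The map $\nabla_y\cL_\sigma$ is continuously differentiable near $(y^*,x^*)$ and vanishes there. Its derivative in $y$ at that point is $\sigma AVA^\top\succ0$. By the implicit function theorem, for large $k$ the function $\phi_k$ has a unique minimizer $\check y^k$, with
\[
\check y^k\to y^*,\qquad\|\check y^{k+1}-\check y^k\|=O(\|x^{k+1}-x^k\|).
\]
On a fixed ball about $y^*$, these $\phi_k$ are uniformly strongly convex and have uniformly Lipschitz gradients. Since $w^k\to y^*$, the convex level sets $\{\phi_k\le\phi_k(w^{k+1})\}$ shrink to $y^*$. Hence $y^k\to y^*$.

The Newton matrices converge to $\sigma AVA^\top$, and so do the Hessians of $\phi_k$ on the segments $[y^k,\check y^k]$. Therefore $\|\widetilde y^{k+1}-\check y^k\|=o(\|y^k-\check y^k\|)$. Since $\phi_k(y^{k+1})\le\phi_k(\widetilde y^{k+1})$,
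\[
e_k:=\|y^{k+1}-\check y^k\|=O(\|\widetilde y^{k+1}-\check y^k\|)=o(\|y^k-\check y^k\|).
\]
Let $b_k:=\dist(x^k,\cX^*)$, and let $\check x^k:=\prox_{\sigma f}(x^k+\sigma A^\top\check y^k)$ be the exact update. Then $(0,(x^k-\check x^k)/\sigma)\in\partial\ell(\check y^k,\check x^k)$. By monotonicity, $\langle x^k-\check x^k,\check x^k-x'\rangle\ge0$ for all $x'\in\cX^*$, and so $\|\check x^k-x^k\|\le b_k$. Also $\|x^{k+1}-\check x^k\|\le\sigma\|A\|e_k$. It follows that $\|y^{k+1}-\check y^{k+1}\|=O(e_k+b_k)$, and hence
\[
b_{k+1}\le\nu b_k+\sigma\|A\|e_k,\qquad e_{k+1}=o(e_k+b_k).
\]
With $\xi:=\sigma\|A\|/\nu$, we obtain $b_{k+1}+\xi e_{k+1}\le(\nu+o(1))(b_k+\xi e_k)$. This proves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sb}}\label{app:sb}

\begin{proof}
Let $(u^*,v^*,x^*)$ be a KKT point of \eqref{eq:two}, with optimal value $\ell^*$. Within iteration $k$, put
\[
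\xi_t:=B(u_t-u^*),\qquad\chi_t:=C(v_t-v^*),\qquad\phi_t:=\cL_\sigma(u_t,v_t,x^k).
\]
The optimality conditions of \eqref{eq:sb} are
\begin{equation}\label{eq:sbopt}
-B^\top\big(x^k+\sigma(\xi_t+\chi_{t-1})\big)\in\partial h_1(u_t),\qquad
-C^\top\big(x^k+\sigma(\xi_t+\chi_t)\big)\in\partial h_2(v_t).
\end{equation}
Evaluating the two subgradient inequalities at $u^*$ and $v^*$ gives
\begin{align*}
\phi_t-\ell^*&\le-\sigma\langle\xi_t+\chi_{t-1},\xi_t\rangle-\sigma\langle\xi_t+\chi_t,\chi_t\rangle+\frac\sigma2\|\xi_t+\chi_t\|^2\\
&=\frac\sigma2\big(\|\chi_{t-1}\|^2-\|\chi_t\|^2-\|\xi_t+\chi_{t-1}\|^2\big).
\end{align*}
For $t\ge2$, the two minimizations give $\phi_{t-1}-\phi_t\ge\frac\sigma2\|\chi_t-\chi_{t-1}\|^2$. Since $n\ge2$, it follows that $\sum_t\phi_t\ge n\phi_n+\frac\sigma2\|\chi_n-\chi_{n-1}\|^2$. The saddle point inequality gives
\[
\phi_n-\ell^*\ge\langle x^k-x^*,\xi_n+\chi_n\rangle+\frac\sigma2\|\xi_n+\chi_n\|^2
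=\frac{\|x^{k+1}-x^*\|^2-\|x^k-x^*\|^2}{2\sigma}.
\]
Let $\Phi_k:=n\|x^k-x^*\|^2+\sigma^2\|C(v^k-v^*)\|^2$. Combining the three estimates, we obtain
\[
\Phi_{k+1}+\sigma^2\big(\|\xi_n+\chi_{n-1}\|^2+\|\chi_n-\chi_{n-1}\|^2\big)\le\Phi_k.
\]
So $\Phi_k$ converges. As $k\to\infty$, both $\chi_n-\chi_{n-1}$ and $\xi_n+\chi_n=Bu^{k+1}+Cv^{k+1}-b$ tend to zero. The sequences $\{x^k\}$, $\{Cv^k\}$ and $\{Bu^k\}$ are bounded.

For each fixed $(u,v)$, the saddle point inequality and \eqref{eq:sbopt} with $t=n$ now give
\[
\ell^*-o(1)\le h_1(u^k)+h_2(v^k)\le h_1(u)+h_2(v)+\langle x^k,Bu+Cv-b\rangle+o(1).
\]
Taking $(u,v)=(u^*,v^*)$ shows that the objective values converge to $\ell^*$. Letting $(u,v)$ be arbitrary shows that every accumulation point of $\{x^k\}$ is a dual solution.

Let $x'$ and $x''$ be two such points. Then $\Phi_k$ converges for $x^*=x'$ and for $x^*=x''$. Subtracting, we see that $\langle x^k,x'-x''\rangle$ converges, which forces $x'=x''$. Thus $\{x^k\}$ converges.

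Finally, if $B$ and $C$ are injective, then $\{(u^k,v^k)\}$ is bounded, and each of its accumulation points solves \eqref{eq:two}. Take $(u^*,v^*)$ to be one of them and $x^*=\lim_kx^k$. Then $\Phi_k\to0$, so $v^k\to v^*$. Since $Bu^k+Cv^k\to b$, also $u^k\to u^*$.
\end{proof}

\end{document}
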